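\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\nb{\overline{\mathfrak{n}}}
\def\fa{\mathfrak{a}}
\def\fd{\mathfrak{d}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fp{\mathfrak{p}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\fu{\mathfrak{u}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\ev{{\bar 0}}
\def\qed{\hfill$\square$}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The Belavin--Drinfeld Classification\\ for Basic Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Introduction.} Let $\g$ be a complex Lie algebra or superalgebra
with an even nondegenerate invariant form, and let $\Omega$ be its Casimir
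tensor. An r-matrix is an even solution $r\in\g\otimes\g$ of the classical
Yang--Baxter equation with $r+r^{21}=\Omega$. A dynamical r-matrix is a function
on the dual of a subalgebra $\fl\subset\g$ which solves a differential version
of this equation (see \cite{E} for a survey). Etingof and Schiffmann \cite{ES}
showed that gauge classes of dynamical r-matrices form an affine variety
$\mathcal M_\Omega(\fl)$ defined by quadratic equations. For $\fl=0$ these are
the Yang--Baxter equations themselves. The problem that remains is to solve them.

For simple Lie algebras this was done by Belavin and Drinfeld \cite{BD} when
$\fl=0$, and in \cite{EV}, \cite{S} when $\fl$ lies in a Cartan subalgebra and
contains a regular element. Solutions correspond to Lagrangian subalgebras of
$\g\oplus\g$ (\cite{Dr}, \cite{Lu}, \cite{KS}), and these are also known
(\cite{Kar}, \cite{De}, \cite{EL}).

For simple Lie superalgebras the subject goes back to Leites and Serganova
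\cite{LS}. Karaali extended the construction of Belavin and Drinfeld \cite{K1},
found an r-matrix for $\mathfrak{sl}(2|1)$ which this construction misses
\cite{K2}, and studied the dynamical equation over a Cartan subalgebra
\cite{K3}. As far as we know, no classification has been obtained. The familiar
answer, given by two parabolic subalgebras and an isomorphism of their Levi
factors, is not sufficient here. For example, the simple superalgebra $W(4)$ of
vector fields on $\C^{0|4}$ is the image of an r-matrix for $\mathfrak{osp}(8|8)$.

In this paper we classify r-matrices for {\bf all} basic Lie superalgebras. We
also find all Lagrangian subalgebras of $\g\oplus\g$, and the points of
$\mathcal M_\Omega(\fl)$ for $\fl$ in a Cartan subalgebra. A Belavin--Drinfeld
triple is replaced by a set of pairwise orthogonal weights from a short list,
and each weight carries one free parameter. The list has three kinds of
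weights, of which only the first occurs for Lie algebras. The main step is to
prove that the parameters satisfy no relations.

The paper is arranged in the following way.

Section 1 translates the equations into the language of Lagrangian subalgebras.

Section 2 attaches a Cartan subalgebra to each solution.

Section 3 states the main theorem, which says that the Lagrangian subalgebras
with a given Cartan part are covered by explicit affine spaces. The
classification of constant and dynamical r-matrices is deduced from it.

Section 4 contains the proof of the main theorem.

The appendix gives examples.

\section{The Yang--Baxter equation for a superalgebra}

\paragraph{}We work over $\C$, with the usual sign rule. Let $\g$ be one of
$$\mathfrak{gl}(m|n),\quad \mathfrak{sl}(m|n)\ (m\ne n),\quad
\mathfrak{osp}(m|2n),\quad D(2,1;a),\quad F(4),\quad G(3).$$
We call the first three families classical and the others exceptional. The
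remaining basic superalgebra $\mathfrak{psl}(n|n)$ is treated in Remark 4. Fix an
even nondegenerate invariant supersymmetric form, with Casimir tensor $\Omega$.
Let $G$ be the group generated by $\exp(\mathrm{ad}\,\g_\ev)$, and let
$H\subset G$ be the maximal torus corresponding to a Cartan subalgebra
$\h\subset\g_\ev$.

Recall from \cite{Kac} that $\g_\ev$ is reductive, root spaces are
one-dimensional, even roots are not isotropic, and
$[\g_\alpha,\g_\beta]\neq0$ if $\alpha+\beta$ is a root. Parity extends
additively to the root lattice.

Put $CYB(r)=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]$. Let
$\fl\subset\g_\ev$ be a subalgebra on which the form is nondegenerate, let
$\m=\fl^\perp$, and set
$$\mathcal M_\Omega(\fl)=\Big\{x\in\frac\Omega2+(\Lambda^2\m)^{\fl}_\ev\ \Big|\
CYB(x)=0\text{ in }\Lambda^3(\g/\fl)\Big\}.$$
Thus $\mathcal M_\Omega(0)$ is the set of r-matrices. A dynamical r-matrix is an
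even $\fl$-equivariant formal function $r$ on $\fl^*$ with $r+r^{21}=\Omega$ and
$\mathrm{Alt}(dr)+CYB(r)=0$. By \cite{ES}, Corollary 3.3, the gauge classes of
such functions are the points of $\mathcal M_\Omega(\fl)$. The proof given there
consists of tensor identities and the Poincar\'e lemma on $\fl^*$, so it applies
to superalgebras when $\fl$ is even. We use this fact only to interpret
Theorem 3.

Let $\fd=\g\oplus\g$, with the form $((a,b),(a',b'))=(a,a')-(b,b')$. Let
$\Delta\subset\fd$ be the diagonal, $\fl_\Delta$ the diagonal copy of $\fl$, and
$p(a,b)=a-b$. A graded subspace $\fk\subset\fd$ is Lagrangian if
$\fk=\fk^\perp$. Such a subspace is a subalgebra if and only if the trilinear
form $([x,y],z)$ vanishes on it.

\begin{prop}[cf.\ \cite{Dr}, \cite{Lu}, \cite{KS}]
The set $\mathcal M_\Omega(\fl)$ is in bijection with the set of Lagrangian
subalgebras $\fk\subset\fd$ such that $\fk\cap\Delta=\fl_\Delta$.
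\end{prop}
\noindent\textit{Proof.} Regard $x\in\frac\Omega2+(\Lambda^2\m)_\ev$ as an
operator $X$ on $\g$, so that $X+X^*=1$. Put
$\fk=\fl_\Delta\oplus\{(Xv,Xv-v)\mid v\in\m\}$. This is a Lagrangian subspace
with $\fk\cap\Delta=\fl_\Delta$. Every such subspace has $p(\fk)=\m$, hence comes
from a unique $x$. The trilinear form vanishes whenever one argument lies in
$\fl_\Delta$ if and only if $x$ is $\fl$-invariant. On three vectors of the
second summand it is, up to sign, the pairing of $CYB(x)$ with
$\m^{\otimes3}$.\qed

\section{Reduction to a Cartan subalgebra}

\paragraph{}Let $\fa$ be a reductive Lie algebra with any nondegenerate invariant
symmetric form. We use the following theorem of Karolinsky \cite{Kar} and
Delorme \cite{De}. \textit{Every Lagrangian subalgebra of $\fa$ has the form}
\begin{equation}\label{KD}
\fu\oplus\fs^\theta\oplus Z .
\end{equation}
\textit{Here $\fu$ is the nilradical of a parabolic subalgebra $\fp$, the algebra
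$\fs$ is the semisimple part of a Levi factor, $\theta$ is an involution of $\fs$
which changes the sign of the form, and $Z$ is a Lagrangian subspace of the
center of the Levi factor.}

In particular, a Lagrangian subalgebra contains the nilpotent part of each of
its elements, and it meets some Cartan subalgebra $\ft$ in a Lagrangian subspace
of $\ft$. The next lemma is essentially in \cite{De}; we include a proof.

\begin{lem}
Let $\fa=\fk\oplus\fk'$, where $\fk,\fk'$ are Lagrangian subalgebras. Then $\fa$
has a triangular decomposition $\n\oplus\ft\oplus\nb$ such that
$\ft=(\ft\cap\fk)\oplus(\ft\cap\fk')$ and $\fk\cap\nb=\fk'\cap\n=0$.
\end{lem}
\noindent\textit{Proof.} Suppose first that $\fp=\fa$ in (\ref{KD}) for both
subalgebras, and let $\theta,\theta'$ be the two involutions of $\fs=[\fa,\fa]$.
On each simple ideal the form is a nonzero multiple of the Killing form. Choose
a partition $\C^*=A\sqcup(-A)$, and write $\fs=\fs_+\oplus\fs_-$ according to
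whether this multiple lies in $A$ or in $-A$. Both involutions exchange $\fs_+$
and $\fs_-$. If $\fs\ne0$, the automorphism $\theta'\theta$ of the semisimple
algebra $\fs_+$ fixes some $x\ne0$. Then $x+\theta x\in\fk\cap\fk'$, which is
impossible. So $\fa$ is abelian and the lemma is clear.

Otherwise we may assume by symmetry that $\fu\subset\fk\subset\fp\ne\fa$. Then
$\fk'\cap\fp$ embeds in $\fp/\fu$ as a Lagrangian complement to $\fk/\fu$. By
induction we get a triangular decomposition of $\fp/\fu$, with Cartan subalgebra
$\ft_1$. The preimage of $\ft_1$ in $\fk'\cap\fp$ is abelian, and the nilpotent
parts of its elements lie in $\fk'\cap\fu=0$. So it lies in a Cartan subalgebra
$\ft\subset\fp$ which lifts $\ft_1$. Lift the decomposition to the Levi factor
containing $\ft$, then add $\fu$ to $\n$ and the opposite nilradical to $\nb$.
The required properties follow from $\fu\subset\fk\subset\fp$ and
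$\fk'\cap\fu=0$.\qed

\begin{prop}
Let $\fk\subset\fd$ be a Lagrangian subalgebra with $\fk\cap\Delta=0$. There is a
unique triangular decomposition $\g_\ev=\n^+_\ev\oplus\h\oplus\n^-_\ev$ such that
$V=\fk\cap(\h\oplus\h)$ is Lagrangian in $\h\oplus\h$ and
$\fk\cap(\n^-_\ev\oplus\n^+_\ev)=0$.
\end{prop}
\noindent\textit{Proof.} Apply Lemma 2.1 to $\fd_\ev=\fk_\ev\oplus\Delta_\ev$. As
$\dim(\ft\cap\Delta)=\frac12\dim\ft$, we have $\ft=\h\oplus\h$. As
$\n\cap\Delta=0$, the two components of $\n$ are opposite. This proves existence.

Now take any such decomposition, and let $h\in\h$ correspond to the sum of the
positive even roots. Since $\fk\subset V^\perp$, the algebra $\fk_\ev$ is the sum
of $V$ and the graph of a map
$\n^+_\ev\oplus\n^-_\ev\to\n^-_\ev\oplus\n^+_\ev$. Even roots are not isotropic,
so they do not vanish on $V$. Hence the graph lies in $[V,\fk_\ev]$. It follows
that the character $x\mapsto\mathrm{tr}\,(\mathrm{ad}\,x|_{\fk_\ev})$ is the
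pairing with $(h,h)$. Since $\Delta_\ev$ is dual to $\fk_\ev$, the regular
element $h$ is determined by $\fk$, and it determines the decomposition.\qed

\section{The structure of the set of solutions}

\paragraph{}Fix $\h$, put $\ft=\h\oplus\h$, and identify $\ft$ with $\ft^*$ by the
form of $\fd$. A base (system of simple roots) of $\fd$ is written
$\Pi=\Pi_1\sqcup(-\Pi_2)$, where $\Pi_1,\Pi_2$ are bases of the two copies of
$\g$. It gives a decomposition $\fd=\n\oplus\ft\oplus\nb$. Two distinct simple
roots are joined in the diagram of $\Pi$ if they are not orthogonal.

If $\g$ is classical, every connected subdiagram has the following description.
There are {\it indices} $x_1,\dots,x_n$ with signs $s_i=\pm1$, and
$(x_i,x_j)=s_i\delta_{ij}$ up to a common factor. The indices are weights of the
defining representation or its dual, with $s_i=1$ on the even part and $s_i=-1$
on the odd part. The simple roots are the $x_i-x_{i+1}$ in type A. In the other
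types there is one more:
$$\text{B: } x_n;\qquad \text{C: } 2x_n\ \ (s_n=-1);\qquad
\text{D: } x_{n-1}+x_n\ \ (s_n=1).$$

\paragraph{Definition.} The {\it admissible weights} of $\Pi$ are the following.
\begin{enumerate}
\item[(a)] $\alpha+\alpha'$, where $\alpha,\alpha'\in\Pi$ have the same parity,
$(\alpha,\alpha')=0$ and $(\alpha,\alpha)=-(\alpha',\alpha')$. We allow
$\alpha=\alpha'$ if this root is isotropic.
\item[(b)] $x_1+x_2-x_3-x_4$, for a subdiagram of type A with four indices and
signs $\pm(+,+,-,-)$ or $\pm(+,-,+,-)$.
\item[(c)] $x_1+x_2+x_3-x_4$, for a subdiagram of type C with four indices and
signs $(-,+,+,-)$.
\end{enumerate}
Kinds (b) and (c) occur only for classical $\g$. They belong to subalgebras
$\mathfrak{sl}(2|2)$ and $\mathfrak{osp}(4|4)$ respectively. All admissible
weights are even and isotropic.

Let $V\subset\ft$ be a Lagrangian subspace. Denote by $\Sigma(\Pi,V)$ the set of
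admissible weights lying in $V$, and by $\mathcal L_V$ the variety of Lagrangian
subalgebras of $\fd$ which contain $V$. Our main theorem is proved in the next
section.

\begin{theo}
The subalgebras $\fk\in\mathcal L_V$ with $\fk\cap\nb=0$ form an affine space,
with one coordinate $c_\beta$ for each $\beta\in\Sigma(\Pi,V)$. They are
$$\fk(\Pi,V,c)=V\oplus\{x+t(c)x\mid x\in\n\},$$
where $t(c):\n\to\nb$ is the polynomial in $c$ given by the linear recursion
(\ref{rec}). The coefficient of $\prod c_\beta^{k_\beta}$ in $t(c)$ has weight
$-\sum k_\beta\beta$, and $c_\beta$ is a linear function of the component of
$t(c)$ of weight $-\beta$.
\end{theo}

Fix a cocharacter $\xi$ of $H\times H$ which takes distinct values on distinct
roots of $\fd$. An admissible weight is a difference of two distinct roots, so
$\xi$ does not vanish on it. Call $c$ {\it reduced} if $c_\beta=0$ whenever
$\xi(\beta)<0$.

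\begin{cor}
Each point of $\mathcal L_V$ equals $\fk(\Pi,V,c)$ for exactly one pair $(\Pi,c)$
with $c$ reduced. The variety $\mathcal L_V$ is smooth and projective. Every
Lagrangian subalgebra of $\fd$ is conjugate under $G\times G$ to some
$\fk(\Pi,V,c)$.
\end{cor}
\noindent\textit{Proof.} Let $\fk\in\mathcal L_V$. Then $\fk=V\oplus\fk'$, where
$\fk'$ lies in the sum of the root spaces. Order the roots by $\xi$, and let $P$
be the set of leading roots of nonzero vectors of $\fk'$. The space
$V\oplus\bigoplus_{\eta\in P}\fd_\eta$ is the limit of $\xi(s)\fk$ as
$s\to\infty$, so it is a Lagrangian subalgebra. Thus $P$ contains exactly one of
each pair of opposite roots, and it contains every root which is a sum of two of
its elements.

We claim that $P$ is a positive system. The real span of the roots has a
Euclidean structure in which the sum of two roots at an obtuse angle is a root
or zero. (For classical $\g$ and $D(2,1;a)$, make the standard coordinates
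orthonormal. For $F(4)$ and $G(3)$, change the sign of the form on the line of
the $\mathfrak{sl}_2$ factor.) If $P$ does not lie in an open half-space, take a
shortest relation $\eta_1+\dots+\eta_k=0$ with $\eta_i\in P$. Two of its terms
form an obtuse angle. Their sum lies in $P$, which gives a shorter relation.
This proves the claim.

Let $\Pi$ be the base of $P$. Then $\fk\cap\nb=0$, so $\fk=\fk(\Pi,V,c)$. By the
definition of $P$ the operator $t(c)$ lowers $\xi$, so $c$ is reduced.
Conversely, if $c$ is reduced then $t(c)$ lowers $\xi$, and $\Pi$ is recovered
from the leading roots. This proves the first statement.

The variety $\mathcal L_V$ is closed in a Grassmannian and is covered by the open
affine spaces of Theorem 1. The last statement follows by applying (\ref{KD}) to
$\fk_\ev$.\qed

\paragraph{}Choose root vectors, and define the polynomial
$$D(c)=\det\Big(p\circ(1+t(c)):\ \n\longrightarrow
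\bigoplus\nolimits_\alpha\g_\alpha\Big),$$
where $\det$ is the ordinary determinant. For $\fl\subset\h$ we clearly have
\begin{equation}\label{trans}
\fk(\Pi,V,c)\cap\Delta=\fl_\Delta\quad\Longleftrightarrow\quad
V\cap\Delta=\fl_\Delta\ \text{ and }\ D(c)\ne0 .
\end{equation}

Fix a positive system of $\g_\ev$, and take $\xi$ positive on the roots of
$\n_\ev^+\oplus\n_\ev^-$. A {\it Belavin--Drinfeld datum} for $\g$ consists of
\begin{enumerate}
\item[i)] two bases $\Pi_1,\Pi_2$ of $\g$ inducing the fixed positive system of
$\g_\ev$;
\item[ii)] a Lagrangian subspace $V\subset\h\oplus\h$ with $V\cap\Delta=0$;
\item[iii)] a point $c\in\C^{\Sigma(\Pi,V)}$ with $D(c)\ne0$.
\end{enumerate}
The torus $H$ acts on data by rescaling the $c_\beta$.

\begin{theo}
\begin{enumerate}
\item[1)] Every datum defines an r-matrix. As an operator on $\g$ it is the first
component of the inverse of $p:\fk(\Pi,V,c)\to\g$.
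\item[2)] This gives a bijection between $H$-orbits of data with $c$ reduced and
$G$-conjugacy classes of r-matrices for $\g$.
\item[3)] If $\Pi_1=\Pi_2$, then $D(c)\ne0$ for all $c$. In general, let $\sigma$
be the sum of the roots which are positive for $\Pi_1$ and negative for $\Pi_2$.
Then all monomials $\prod c_\beta^{k_\beta}$ of $D$ have the same weight
$\sum k_\beta\beta$, and its restriction to $\h_\Delta$ is $2\sigma$.
\end{enumerate}
\end{theo}
\noindent\textit{Proof.} Part 1) follows from Proposition 1.1 and (\ref{trans}).

By Proposition 2.1, each conjugacy class contains r-matrices whose triangular
decomposition is the fixed one, and these form a single $H$-orbit. By Corollary
3.1 each of them is $\fk(\Pi,V,c)$ for a unique $(\Pi,V,c)$ with $c$ reduced. The
condition $\fk\cap(\n_\ev^-\oplus\n_\ev^+)=0$ says exactly that the even leading
roots of $\fk$ are those of $\n_\ev^+\oplus\n_\ev^-$. This is condition i), and
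2) follows.

The $\h_\Delta$-weights of $\n$ add up to $2\sigma$, and the roots of $\g$ add up
to zero. So every monomial of $D$ satisfies
$\sum k_\beta\beta|_{\h_\Delta}=2\sigma$. Restriction to $\h_\Delta$ is injective
on $V$, because $V\cap\h_\Delta^\perp=V\cap\h_\Delta=0$. Hence all monomials have
the same weight. If $\Pi_1=\Pi_2$ this weight is zero, so $D(c)=D(0)\ne0$.\qed

\paragraph{Remark 1.} A set of admissible weights lies in some $V$ as in ii) if
and only if the weights are pairwise orthogonal and their span $U$ contains no
nonzero weight of the form $(\mu,-\mu)$. These two conditions replace the
isometry and nilpotency conditions of \cite{BD}. The possible $V$ form an affine
space of dimension $\binom{\dim\h-\dim U}{2}$.

\paragraph{Remark 2.} The case $\Pi_1\ne\Pi_2$ cannot be omitted (see Example 2).
In this case we do not give a closed formula for $D$; it is computed from
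(\ref{rec}). By part 3), if $\Sigma(\Pi,V)$ is linearly independent then $D$ is a
constant times a monomial. Condition iii) then either fails for all $c$ or says
that certain $c_\beta$ are nonzero.

\paragraph{Remark 3.} If $\g$ is simple, every even invariant symmetric tensor is
a multiple of $\Omega$. So Theorem 2 describes all quasitriangular structures on
$\g$ which are not triangular.

\paragraph{Remark 4.} Let $z$ be the identity matrix in $\g=\mathfrak{gl}(n|n)$.
The r-matrices for $\mathfrak{psl}(n|n)$ correspond to Lagrangian subalgebras of
$\fd$ which contain $(z,0)$ and $(0,z)$ and meet $\Delta$ in $\C(z,z)$.
Proposition 2.1 concerns only the even part, so it holds for
$\mathfrak{psl}(n|n)$. The proof of parts 1) and 2) therefore applies to
$\mathfrak{psl}(n|n)$, with the conditions on $V$ in ii) replaced by
$V\ni(z,0),(0,z)$ and $V\cap\Delta=\C(z,z)$. Part 3) is not claimed in this case.

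\paragraph{}We turn to dynamical r-matrices.

\begin{theo}
Let $\fl\subset\h$ be a subspace on which the form is nondegenerate. Consider the
triples $(\Pi,V,c)$ in which $\Pi$ is any base of $\fd$, $V\subset\ft$ is
Lagrangian, $V\cap\Delta=\fl_\Delta$, $c$ is reduced and $D(c)\ne0$. They define
distinct points of $\mathcal M_\Omega(\fl)$, and every point is conjugate to one
of them under the centralizer of $\fl$ in $G$. If $\fl$ contains a regular
element of $\g_\ev$, they are all the points of $\mathcal M_\Omega(\fl)$.
\end{theo}
\noindent\textit{Proof.} Let $\fk$ be a Lagrangian subalgebra with
$\fk\cap\Delta=\fl_\Delta$. Write the centralizer of $\fl$ in $\g_\ev$ as an
orthogonal sum $\fl\oplus\mathfrak c$. The space of $\fl_\Delta$-invariants in
$\fk_\ev$ is Lagrangian in the space of invariants in $\fd_\ev$. So it equals
$\fl_\Delta\oplus\fk'$, where $\fk'$ is a Lagrangian subalgebra complementary to
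the diagonal in $\mathfrak c\oplus\mathfrak c$. By Lemma 2.1, after conjugation
by the group generated by $\exp(\mathrm{ad}\,\mathfrak c)$, the space
$\fk\cap\ft$ is Lagrangian in $\ft$. If $\fl$ contains a regular element, then
$\mathfrak c\subset\h$ and no conjugation is needed. Now apply Proposition 1.1,
Corollary 3.1 and (\ref{trans}).\qed

\section{Proof of Theorem 1}

\paragraph{}We treat $\fk$ as a deformation of $V\oplus\n$. The parameters lie in
$H^2(\n)$ and the obstructions in $H^3(\n)$. We compute the relevant part of the
first space, and show that the relevant part of the second is zero.

The weights (b) and (c) are weights of higher order Serre relations (see
\cite{Y}), although we do not use those presentations. Attaching parameters to
defining relations is also the idea of the lifting method for pointed Hopf
algebras (\cite{AS}, \cite{AG}).

Identify $\nb$ with $\n^*$. For a positive root $\eta$, let $f_\eta\in\nb$ be a
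vector of weight $-\eta$. Let $C^k_\beta\subset\Lambda^k\nb$ be the span of the
monomials $f_{\eta_1}\cdots f_{\eta_k}$ with $\sum\eta_i=\beta$; here odd factors
commute with each other. Let $d$ be the cohomology differential of $\n$, and
$H^k_\beta$ the cohomology of $(C_\beta,d)$. Let $\partial$ be the homology
differential of $\nb$. The {\it support} of $\beta$ is the set of simple roots
which occur in it, and its {\it height} is their number with multiplicities. Let
$\rho$ be half the sum of the even positive roots minus half the sum of the odd
ones, so that $2(\rho,\alpha)=(\alpha,\alpha)$ for $\alpha\in\Pi$.

We use four standard facts.
\begin{enumerate}
\item[(A)] The complex $C_\beta$ is the tensor product of the complexes attached
to the connected components of the support. The space $H^1_\beta$ is
one-dimensional for $\beta\in\Pi$ and zero otherwise.
\item[(B)] On $C_\beta$ we have
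$d\partial+\partial d=\kappa\big((\beta,\beta)-2(\rho,\beta)\big)$, where
$\kappa\ne0$ is a universal constant. This is Kostant's identity \cite{Ko}; see
\cite{Co} for superalgebras.
\item[(C)] Let $\alpha\in\Pi$ be non-isotropic and put
$j=2(\beta,\alpha)/(\alpha,\alpha)$. If $j=1$ then $H^*_\beta=0$. If $j=2$ then
$H^k_\beta\simeq H^{k-1}_{\beta-\alpha}$.
\item[(D)] Let $\gamma\in\Pi$ be isotropic with $(\beta,\gamma)\ne0$, and let
$\Pi'$ be the odd reflection of $\Pi$ in $\gamma$. Then
$H^k_\beta(\Pi)\simeq H^k_{\beta+\gamma}(\Pi')$.
\end{enumerate}
Facts (C) and (D) follow from the Hochschild--Serre sequence for the nilradical
$\fu$ of the minimal parabolic subalgebra of the given simple root. In (C), each
$H^k(\fu)$ is a finite-dimensional module over $\mathfrak{sl}_2$ or
$\mathfrak{osp}(1|2)$. A simple summand of highest weight $m\ge0$ contributes
$j=-m$ in degree $k$ and $j=m+2$ in degree $k+1$. In (D), the element
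$[e_\gamma,f_\gamma]$ acts by a nonzero scalar on the weights $-\beta+\Z\gamma$ of
$H^k(\fu)$. In these weights the two cohomologies are therefore $\ker e_\gamma$
and $\ker f_\gamma$, and $f_\gamma$ maps the first isomorphically onto the second.

For exceptional $\g$ we need one property of the root system.
\begin{enumerate}
\item[(E)] If the sum of two roots of $\g$ of the same parity is nonzero and
isotropic, then the two roots are equal.
\end{enumerate}
This is read off from the lists of roots. For $D(2,1;a)$ they are
$\pm2\epsilon_i$ and $\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$, where the numbers
$(\epsilon_i,\epsilon_i)$ are nonzero and add up to zero. For $F(4)$ they are the
roots of $B_3$, $\pm\delta$ and
$\frac12(\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\delta)$, with
$(\epsilon_i,\epsilon_i)=1$ and $(\delta,\delta)=-3$. For $G(3)$ they are the
roots of $G_2$, $\pm2\delta$, $\pm\delta$ and $\pm\delta+\epsilon$ with $\epsilon$
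a short root of $G_2$, where $(\epsilon,\epsilon)=-(\delta,\delta)=2$. In
particular, orthogonal isotropic positive roots are equal.

\paragraph{}Now let $\g$ be classical, and let $\beta$ have connected support.
Write $\beta=\sum b_ix_i$ in the indices of the support, and put
$|\beta|=\sum|b_i|$. Split $\beta=\beta_++\beta_-$ according to the signs $s_i$.
The parity of $\beta$ is that of $|\beta_-|$. The weight $\beta$ is isotropic if
and only if $\sum b_i^2$ has the same value for $\beta_+$ and $\beta_-$; we call
this value $N(\beta)$. For a root $\eta$ we have $|\eta|\le2$, and
\begin{equation}\label{boxes}
|\eta_+|,|\eta_-|\le1\ \text{ if $\eta$ is odd},\qquad
\eta_+=0\text{ or }\eta_-=0\ \text{ if $\eta$ is even}.
\end{equation}
A {\it gap} of $\beta$ is an index $x_z$ of the support with $b_z=0$. In type B
we add an index $x_0=0$, write the short roots as $x_i+x_0$, and count $x_0$ as a
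gap. Every root then involves exactly two indices, counted with multiplicity.

\begin{lem}
Let $|\beta|=2k$. If $\beta$ has a gap then $H^k_\beta=0$. If $\beta$ has two
gaps then $H^{k+1}_\beta=0$.
\end{lem}
\noindent\textit{Proof.} In a monomial of $C_\beta$ the index $x_w$ occurs
$|b_w|+2N_w$ times, with $N_w\in\Z_{\ge0}$, and the degree of the monomial is
$k+\sum N_w$. We have $d=\sum d_w$ and $\partial=\sum\partial_w$, where $d_w$
raises and $\partial_w$ lowers $N_w$ by one. By (B),
$\partial_zd_w+d_w\partial_z=0$ for $w\ne z$.

Let $x_z$ be a gap. The monomials with $N_z=0$ form the complex $C_\beta$ of the
subalgebra obtained by deleting $x_z$. Let $\rho'$ be the analogue of $\rho$ for
that subalgebra. Subtracting the two identities (B), we see that on these
monomials $\partial_zd_z$ is the scalar $\kappa_z=-2\kappa(\rho-\rho',\beta)$.
Summing over the positive roots which involve $x_z$ gives
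$$(\rho-\rho',\beta)=s_z(b_1+\dots+b_{z-1})\quad(z\ne0),\qquad
(\rho-\rho',\beta)=\tfrac12(b_1+\dots+b_n)\quad(z=0).$$
Each sum in brackets is the coefficient in $\beta$ of a simple root of the
support, or a sum of two such coefficients. Hence $\kappa_z\ne0$, and $d_z$ is
injective on the span of the monomials with $N_z=0$. This proves the first
statement.

Let $a=\sum a_w$ be a cocycle of degree $k+1$, where $a_w$ is the part with
$N_w=1$. Subtracting $\kappa_z^{-1}d\partial_za_z$, we may assume that
$\partial_za_z=0$. For $w\ne z$ we have $d_za_w+d_wa_z=0$. Applying $\partial_z$
gives $\kappa_za_w=0$, so $a=a_z$. If $x_{z'}$ is a second gap, then
$d_{z'}a_z=0$ forces $a_z=0$.\qed

\begin{lem}
Let the support of $\beta$ be of type A, C or D, with exactly four indices, two
of each sign, and let all $b_i=\pm1$. If $\beta$ is of kind (b) or (c), then
$H^*_\beta$ is one-dimensional and lies in degree 2. Otherwise $H^*_\beta=0$.
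\end{lem}
\noindent\textit{Proof.} The weight $\beta$ is isotropic, so by (B) we may assume
that $(\rho,\beta)=0$. An odd reflection in $x_i-x_{i+1}$ exchanges the positions
of these two indices.

In type A we must have $b=(1,1,-1,-1)$, and $(\rho,\beta)=s_2+s_3$. So $\beta$ is
of kind (b). For the signs $\pm(+,-,+,-)$, apply (D) to $x_1-x_2$ and then to
$x_3-x_4$. The weight becomes $2\gamma$, where $\gamma=x_1-x_4$ is now an
isotropic simple root, and $C_{2\gamma}=\C f_\gamma^2$. For the signs
$\pm(+,+,-,-)$, Kostant's theorem for $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$
identifies $H^*_\beta$ with the space of invariants in $S^2(\C^2\otimes\C^2)$.
This is the line spanned by the determinant, in degree 2.

In type C, $b$ is $(1,1,1,\pm1)$ or $(1,1,-1,1)$. In type D, $b=(1,1,1,\pm1)$. In
both types $(\rho,x_i)=\frac12(s_i-1)+\sum_{j>i}s_j$, which gives the following
values.
$$\begin{array}{c|c||c|c}
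\text{signs (type C)}&(\rho,x_i)&\text{signs (type D)}&(\rho,x_i)\\ \hline
(+,+,-,-)&(-1,-2,-2,-1)&(+,-,-,+)&(-1,-1,0,0)\\
(+,-,+,-)&(-1,-1,-1,-1)&(-,+,-,+)&(0,0,0,0)\\
(-,+,+,-)&(0,0,-1,-1)&(-,-,+,+)&(0,1,1,0)
\end{array}$$
So $(\rho,\beta)=0$ leaves two cases.

The first is $\beta=x_1+x_2\pm(x_3-x_4)$ with signs $(-,+,+,-)$. Apply (D) to
$x_1-x_2$ and then to $x_1-x_3$. The order of the indices becomes
$x_2,x_3,x_1,x_4$. With the upper sign, which is kind (c), the weight becomes
$3x_1-x_4=3(x_1-x_4)+2x_4$. This is the weight of a Serre relation of
$\mathfrak{sp}_4$, and Kostant's theorem gives the claim. With the lower sign the
weight becomes $-2x_3+3x_1+x_4$, which is not a sum of positive roots.

The second is $\beta=x_1+x_2+x_3\pm x_4$ with signs $(-,+,-,+)$. Apply (D) to
$x_2-x_3$. The weight becomes $x_1+2x_2\pm x_4$. It has $j=1$ for the even simple
root $x_1-x_3$, so its cohomology vanishes by (C).\qed

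\paragraph{}From now on $\g$ is again any algebra of our list.

\begin{prop}
Let $\beta\ne0$ be even and isotropic. Then $H^2_\beta$ is one-dimensional if
$\beta$ is admissible, and zero otherwise.
\end{prop}
\noindent\textit{Proof.} If the support is disconnected, this follows from (A).
Let it be connected. We may assume that $\beta$ is a sum of two positive roots,
which then have the same parity.

For exceptional $\g$, (E) gives $\beta=2\gamma$ with $\gamma$ an isotropic root.
For classical $\g$, (\ref{boxes}) gives $|\beta_\pm|\le2$. As $N(\beta)$ is even,
either $\beta=2\gamma$ with $\gamma$ an isotropic root, or $\beta$ has four
coefficients $\pm1$, two for each sign $s_i$.

If $\beta=2\gamma$, then $C^1_\beta=0$ and $C^2_\beta=\C f_\gamma^2$, and
$f_\gamma^2$ is closed exactly when $\gamma$ is simple. In the other case Lemma
4.1 applies if $\beta$ has a gap, and Lemma 4.2 applies if it has none.\qed

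\begin{prop}
Let $\beta=\beta_1+\dots+\beta_k$, where $k\ge2$ and the $\beta_i$ are pairwise
orthogonal admissible weights, not necessarily distinct. Then $H^3_\beta=0$.
\end{prop}
\noindent\textit{Proof.} The weight $\beta$ is even and isotropic, of height at
least 4. Suppose that $H^3_\beta\ne0$.

\smallskip\noindent\textit{Case 1: the support is disconnected.} By (A) and the
bound on the height, it has two components, and $\beta=\alpha+\beta'$, where the
simple root $\alpha$ is one component and $H^2_{\beta'}\ne0$. The root $\alpha$
occurs in just one summand, say $\beta_1=\alpha+\alpha'$. The other summands are
supported in the second component, and their sum is $\beta'-\alpha'\ne0$. From
$(\beta,\beta_1)=(\beta,\beta)=0$ we get
$$(\beta',\alpha')=(\beta',\beta')=(\alpha',\alpha').$$

If $\alpha'$ is not isotropic, (C) gives $H^2_{\beta'}\simeq H^1_{\beta'-\alpha'}$.
This space is zero, since an even isotropic weight is not a root.

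So $\alpha'$ is isotropic. Then $\beta'$ is odd, isotropic and orthogonal to
$\alpha'$. Let $\g$ be exceptional. The weights $\beta_2,\dots,\beta_k$ are
orthogonal to $\alpha'$, so by (E) they all equal $2\alpha'$. Then
$\beta'=(2k-1)\alpha'$ and $C^2_{\beta'}=0$, a contradiction.

Let $\g$ be classical. As $\beta'$ is the sum of an even and an odd root,
(\ref{boxes}) shows that $|\beta'_+|\le1$ or $|\beta'_-|\le1$. Since $\beta'$ is
isotropic, $\beta'=\pm x_i\pm x_j$ with $s_i=-s_j$. Two vectors of this form are
orthogonal only if they are proportional or have no common index. Hence both
indices of $\alpha'$ are gaps of $\beta'$, and $H^2_{\beta'}=0$ by Lemma 4.1.
This is a contradiction.

\smallskip\noindent\textit{Case 2: the support is connected.} For exceptional
$\g$, (E) gives $\beta=2k\gamma$ with $\gamma$ simple and isotropic, so
$C^3_\beta=0$. Let $\g$ be classical. From the definition we see that an
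admissible weight supported in a connected classical diagram has three
properties.
\begin{itemize}
\item It is twice an isotropic simple root, or it has exactly four nonzero
coefficients. In the second case these are $\pm1$, two for each sign.
\item Every index of a simple root in its support has a nonzero coefficient.
\item Its support does not contain the short simple root of type B.
\end{itemize}
In particular, the support of $\beta$ is not of type B.

The weight $\beta$ is a sum of three even roots, or of one even and two odd
roots. Both $\beta_+$ and $\beta_-$ are nonzero. By (\ref{boxes}), in either case
$|\beta_+|\le2$ or $|\beta_-|\le2$. Hence $N(\beta)$ is 2 or 4.

Let $N(\beta)=4$. One of $\beta_\pm$ is $\pm2x_i$. The other is $\pm2x_j$, or has
four coefficients $\pm1$. By Lemma 4.1 there is at most one gap in the first
case, and none in the second. So one of the two signs is carried by a single
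index of the support. Then every $\beta_i$ is twice an isotropic simple root.
These roots are pairwise orthogonal and share an index, so they are equal. This
gives $N(\beta)=4k^2$, a contradiction.

Let $N(\beta)=2$. Then $\beta$ has four coefficients $\pm1$, and at most one gap
by Lemma 4.1. So one sign is carried by exactly two indices $y,y'$, and the other
by at most three. The real span $U$ of the $\beta_i$ is totally isotropic, so it
projects injectively to the plane spanned by $y,y'$.

Since $\beta$ has odd coefficients, some summand, say $\beta_1$, has four
coefficients $\pm1$. Both $\beta$ and $\beta_1$ project to vectors of the form
$\pm y\pm y'$, and $\beta\ne\pm\beta_1$. So they span $U$, and $\beta-\beta_1$
projects to $\pm2y$ or $\pm2y'$. The remaining coefficients of the isotropic
weight $\beta-\beta_1$ are at most three integers whose squares add up to 4, so
they are even. Thus $\beta_1$ involves the same four indices as $\beta$, and no
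vector of $U$ involves any other index. By the second property above, $\beta$ has
no gap. Now $H^3_\beta=0$ by Lemma 4.2.\qed

\paragraph{}\textit{Proof of Theorem 1.} A Lagrangian subspace $\fk\supset V$ lies
in $V^\perp=V\oplus\n\oplus\nb$. If $\fk\cap\nb=0$, it is therefore the sum of $V$
and the graph of an even skew map $t:\n\to\nb$. Write $t=\sum t_\beta$, with
$t_\beta\in C^2_\beta$ and $\beta$ even.

Consider the form $([x,y],z)$ on $\fk$. It vanishes whenever one argument lies in
$V$ if and only if $t$ is $V$-invariant. This means that $t_\beta=0$ unless
$\beta\in V$. On the graph, the terms of degree 0 and 3 in $t$ vanish, because
$\n$ and $\nb$ are isotropic subalgebras. The other terms give the equation
$dt+\frac12[t,t]=0$, where $[\,,]$ is the Schouten bracket of $\nb$. In
components,
\begin{equation}\label{rec}
dt_\beta=-\frac12\sum_{\beta'+\beta''=\beta}[t_{\beta'},t_{\beta''}].
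\end{equation}

On $V$-invariant elements, $d$ is a derivation of the bracket. Indeed, let $V'$
be a Lagrangian complement to $V$ in $\ft$. Then
$(\fd,V\oplus\n,V'\oplus\nb)$ is a Manin triple. So the cohomology differential
of $V\oplus\n$ is a derivation of the Schouten bracket on
$\Lambda(V'\oplus\nb)$, and it agrees with $d$ on $(\Lambda\nb)^V$.

An even weight $\beta\in V$ is isotropic, so it is not a root and $C^1_\beta=0$.
Hence the space of cocycles in $C^2_\beta$ is $H^2_\beta$. By Proposition 4.1 it
is a line for $\beta\in\Sigma=\Sigma(\Pi,V)$, and zero otherwise. For each
$\beta\in\Sigma$ fix a linear function $c_\beta$ on $C^2_\beta$ which is nonzero
on this line.

Prescribe arbitrary values for the $c_\beta$. We show by induction on the height
that (\ref{rec}) has a unique solution with these values, and that $t_\beta=0$
unless $\beta$ is a sum of elements of $\Sigma$. The right side of (\ref{rec}) is
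a cocycle, by the equations of smaller height and the Jacobi identity. It is
zero unless $\beta$ is a sum of at least two elements of $\Sigma$. The elements
of $\Sigma$ lie in $V$, so they are pairwise orthogonal. By Proposition 4.2 the
right side is therefore always a coboundary. So $t_\beta$ exists. It is unique if
$\beta\notin\Sigma$, and it is determined by the value of $c_\beta$ if
$\beta\in\Sigma$. This completes the induction.

The space $\Lambda^2\nb$ is finite-dimensional, so $t(c)$ is a polynomial in $c$.
Its coefficients have the stated weights by construction.\qed

\section{Appendix. Examples}

\paragraph{Example 1.} Let $\g$ be a simple Lie algebra. The proofs apply, and
become shorter, because no nonzero weight with connected support is isotropic.
We have $\Pi_1=\Pi_2$, and the admissible weights are the $(\alpha,-\alpha')$
with $\alpha,\alpha'$ simple roots of the same length. A set of them is pairwise
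orthogonal if and only if it is the graph of an isometry between two sets of
simple roots. The second condition of Remark 1 says that this isometry has no
cycles. So Theorem 2 becomes the theorem of \cite{BD}.

\paragraph{Example 2.} Let $\g=\mathfrak{gl}(1|1)$, with root vectors $e,f$ of
weights $\pm\gamma$. Take $\Pi_1=\{\gamma\}$, $\Pi_2=\{-\gamma\}$, and $V$
containing the weight $(\gamma,\gamma)$ with $V\cap\Delta=0$. The odd part of
$\fk(\Pi,V,c)$ is spanned by $(e,cf)$ and $(-cf,e)$, and $D(c)$ is a nonzero
multiple of $c$. For $c\ne0$ we get an r-matrix. Its subalgebra meets $\nb$
nontrivially for both bases with $\Pi_1=\Pi_2$, so two different bases are
needed.

\paragraph{Example 3.} Let $\fa$ be a Lagrangian subalgebra of $\g$ itself. Apply
Corollary 3.1 to $\fa\oplus\fa$. After conjugation, $\fa\cap\h$ is Lagrangian in
$\h$, and $\fa\cap\n^-=0$ for some base of $\g$. Let $V'$ be a Lagrangian
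complement to $\fa\cap\h$ in $\h$. Then $V'\oplus\n^-$ is a Lagrangian subalgebra
complementary to $\fa$, and the projection onto $\fa$ along it is an r-matrix.
The subalgebras $\mathfrak q(n)$ and $\mathfrak p(n)$ of $\mathfrak{gl}(n|n)$ are
known examples (\cite{Ol}, \cite{LSh}).

Here is another. The simple superalgebra $W(4)$ acts on half-densities on
$\C^{0|4}$ and preserves their Berezin pairing. This embeds it in
$\mathfrak{osp}(8|8)$. The two dimensions are $(32|32)$ and $(64|64)$. The
eigenvalues $-1,\dots,3$ of the Euler field on $W(4)$ are not symmetric about
zero, so every invariant form on $W(4)$ vanishes. Hence $W(4)$ is Lagrangian.

\paragraph{Example 4.} All three kinds of admissible weights can occur together.
Let $\Pi_1=\Pi_2=\{\alpha_1,\dots,\alpha_8\}$ be the base of
$\mathfrak{osp}(8|8)$ with signs $(+,-,-,+,-,+,+,-)$. The weights
$$\alpha_1+\alpha_7,\quad\alpha_2+\alpha_6,\quad\alpha_3+2\alpha_4+\alpha_5,\quad
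\alpha_5+2\alpha_6+3\alpha_7+\alpha_8$$
of the first copy of $\g$ are admissible and pairwise orthogonal. By Remark 1
and Theorem 2, any values of the four parameters give an r-matrix.

\paragraph{Example 5.} Let $\fl=\h$ in Theorem 3. Then $V=\h_\Delta$, and
$\Sigma(\Pi,V)$ consists of the weights $(\alpha,-\alpha)$ with
$\alpha\in\Pi_1\cap\Pi_2$. If some $\alpha\in\Pi_1$ is negative for $\Pi_2$, then
$t(c)$ kills $(e_\alpha,0)$ and $(0,e_\alpha)$, so $D=0$. Hence $\Pi_1=\Pi_2$.

When all coordinates are nonzero, $\fk(\Pi,V,c)$ is the graph of an element of
$H$. With suitable normalization it follows that, for every positive root
$\alpha=\sum k_i\alpha_i$,
$$t(c)(e_\alpha,0)=(0,c^\alpha e_\alpha),\qquad
t(c)(0,e_{-\alpha})=(c^\alpha e_{-\alpha},0),\qquad c^\alpha=\prod c_i^{k_i}.$$
So $D(c)=\pm\prod_{\alpha>0}(1-c^\alpha)^2$. The charts glue to the toric variety
of the fan cut out by all root hyperplanes, even and odd. The moduli space of
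dynamical r-matrices over $\h$ is the complement of the divisors $c^\alpha=1$ in
this variety. For Lie algebras this is the classification of \cite{EV}; see also
\cite{Lu}.

\end{document}
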